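\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{geometry}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\ib}{{\bar\imath}}
\newcommand{\jb}{{\bar\jmath}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Equations in virtually direct products of hyperbolic groups:\\
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ciobanu, Holt and Rees proved that systems of equations and inequations with
recognisable constraints are decidable in every finite extension of a direct
product of finitely many hyperbolic groups. We give a short and elementary
derivation of their theorem from the case of a single hyperbolic group.
\end{abstract}

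\section{Introduction}

Let $G$ be a finitely generated group, and let $w$ be a word in some
variables, their inverses, and elements of $G$, called \emph{coefficients}.
Then $w=1$ is an \emph{equation} and $w\neq 1$ is an \emph{inequation} over
$G$. A \emph{system} consists of finitely many of these, possibly together
with \emph{constraints}, which confine individual variables to prescribed
subsets of $G$. Systems of a given kind are \emph{decidable} in $G$ if some
algorithm determines, for each of them, whether the variables can be given
values in $G$ that meet all of its conditions. The \emph{Diophantine Problem}
asks for such an algorithm.

Makanin \cite{M82,M84} solved this problem for free groups, and Rips and Sela
\cite{RS} dealt with equations in torsion-free hyperbolic groups. Dahmani and
Guirardel \cite{DG} settled it for all hyperbolic groups, allowing inequations
and a wide class of constraints. From their result, Ciobanu, Holt and Rees
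\cite{CHR} deduced that systems with recognisable constraints are decidable in
any group that is virtually a direct product of hyperbolic groups. This
applies, for instance, to dihedral Artin groups \cite{CHR} and to
(finitely generated free)-by-cyclic groups with non-trivial centre \cite{CGL}.
Levine \cite{Levine} adapted the argument to show that the solution sets of
systems of equations in these groups are EDT0L languages. We know of no other
proof of the theorem.

This note gives a simpler proof of the full theorem, which is stated below as
Theorem~\ref{thm:main}. As in \cite{CHR}, we take the theorem of Dahmani and
Guirardel as given. We also keep the outline of \cite{CHR}: find a direct
product of finite index whose factors are permuted by conjugation, and then
reduce to finite extensions of those factors. Both steps are carried out
differently.

For the first step, \cite[Section 4]{CHR} proves by induction that the number
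of non-elementary factors is a commensurability invariant, uses this to follow
individual elements and pairs of elements under conjugation, assembles an
action on the factors, and controls torsion by a bound on the orders of finite
subgroups. Here all of that is replaced by one observation: the subgroups that
we need come from the minimal members of a finite family that is invariant
under conjugation by its definition. An explicit homomorphism then splits off
the abelian factor. For the second step, \cite[Section 3]{CHR} embeds the group
in a product of wreath products, using a theorem of Gross and Kov\'acs
\cite{GK}, and transfers decidability through wreath products, direct products
and subgroups of finite index. Here a single change of variables suffices. It
also handles the abelian factor, so that no separate result on virtually
abelian groups is needed.

Several of our ingredients have earlier sources. The groups $J_r$ in
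Section~\ref{sec:main}, the treatment of inequations one coordinate at a time,
and the idea of detecting factors by centralisers are all in \cite{CHR}. Paris
\cite{Paris} had used centralisers to study virtual direct decompositions of
Coxeter groups. Moving coset representatives to one end of a word is the usual
passage to twisted equations, described in the introduction to \cite{DG}.
Lemma~\ref{lem:conj} is an elementary analogue of the action on the centraliser
lattice of Caprace, Reid and Willis \cite{CRW}, which descends from Wilson's
structure lattice \cite{Wilson}. The homomorphism in
Proposition~\ref{prop:structure} comes from the averaging that proves Maschke's
theorem, a theorem that \cite{CHR} applies at the corresponding point.

\section{Background and notation}\label{sec:background}

We write $x^g=g^{-1}xg$. Subgroups $U$ and $V$ of a group are
\emph{commensurable}, written $U\sim V$, if $U\cap V$ has finite index in both.
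This equivalence relation is preserved by conjugation, and if $U\sim U'$ and
$V\sim V'$ then $U\cap V\sim U'\cap V'$. A hyperbolic group is
\emph{non-elementary} if it is not virtually cyclic; in particular it is then
infinite.

Fix a finite generating set $S=S^{-1}$ of $G$, and let $\pi\colon S^*\to G$
send each word to the element it represents.

\begin{definition}
A subset $R\subseteq G$ is \emph{recognisable} if some finite automaton accepts
precisely the words in $\pi^{-1}(R)$.
\end{definition}

In a system, coefficients are given by words and recognisable constraints by
automata. The group is not part of the input, so any finite amount of
information about it may be built into an algorithm.

Two words with the same image in $G$ act identically on the states of the
minimal deterministic automaton for $\pi^{-1}(R)$, and so $G$ acts on those
states. Hence, from finitely many recognisable constraints, we can compute a
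homomorphism $\rho\colon G\to Q$ to a finite group, and express each constraint
as the preimage of a subset of $Q$. Conversely, if we can test membership in a
subgroup of finite index, then we can construct its Schreier graph, which
provides an automaton for each of its right cosets.

We use two known decidability results.

\begin{proposition}\label{prop:known}
(i) In a hyperbolic group, systems with recognisable constraints are decidable.

(ii) It is decidable whether a finite Boolean combination of linear equations
and linear congruences, with integer coefficients and given moduli, has a
solution in integers.
\end{proposition}

\begin{proof}
(i) By \cite[Theorem 1]{DG}, systems of equations and inequations in a
hyperbolic group are decidable when each constraint is given as the image under
$\pi$ of a regular language of quasi-geodesic words with uniform constants. The
geodesic words form a regular language \cite[Theorem 3.4.5]{ECHLPT}, and its
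intersection with $\pi^{-1}(R)$ presents any recognisable set $R$ in this form.

(ii) This is a special case of the decidability of Presburger arithmetic
\cite{Presburger}.
\end{proof}

\section{Main results}\label{sec:main}

\begin{theorem}[Ciobanu, Holt and Rees {\cite[Theorem 3.1]{CHR}}]
\label{thm:main}
Suppose that the finitely generated group $G$ has a subgroup
$A\times H_1\times\cdots\times H_n$ of finite index, with $A$ virtually abelian
and every $H_i$ non-elementary hyperbolic. Then there is an algorithm that
decides whether a given system of equations and inequations over $G$, with
recognisable constraints, has a solution.
\end{theorem}

The factors may have torsion, and the cases $A=1$ and $n=0$ are included. The
proof, which closes Section~\ref{sec:products}, combines the subgroup
constructed in Proposition~\ref{prop:structure} with the following reduction.
When $K_0=1$, the reduction is essentially \cite[Theorem 3.3]{CHR}.

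\begin{theorem}\label{thm:reduction}
Let $K=K_0\times K_1\times\cdots\times K_n$ have finite index in a finitely
generated group $G$. Suppose that $K_0$ is free abelian and normal in $G$, and
that $G$ permutes $K_1,\ldots,K_n$ by conjugation. If systems with recognisable
constraints are decidable in every group that contains one of $K_1,\ldots,K_n$
with finite index, then they are decidable in $G$.
\end{theorem}

\begin{proof}
The $K_i$ are finitely generated and have soluble word problem, so $G$ has
soluble word problem too. All of the rewriting of group elements below can
therefore be done by exhaustive search.

We may assume that $K_1,\ldots,K_n$ are non-trivial. Then $G$ acts on
$\{0,\ldots,n\}$, fixing $0$, in such a way that $K_i^g=K_{i\cdot g}$. Choose a
representative of each orbit, write $\ib$ for the representative of the orbit
of $i$, and choose $u_i\in G$ with $\ib\cdot u_i=i$. Let $T$ be a transversal
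of the normal subgroup $K$ in $G$.

Given a system, compute $\rho\colon G\to Q$ from its constraints as in
Section~\ref{sec:background}. For each variable $Y$, substitute
\[
Y=Y_0^{u_0}\,Y_1^{u_1}\cdots Y_n^{u_n}\,t_Y ,
\]
where $t_Y\in T$ and $Y_j$ is a new variable ranging over $K_{\jb}$. Every
element of $G$ has exactly one expression of this form. We split into finitely
many cases by fixing all of the elements $t_Y\in T$ and
$\rho(Y_j)\in\rho(K_{\jb})$. These determine each $\rho(Y)$, and we keep only
the cases in which the original constraints hold.

Consider one such case, and an equation $w=1$ or inequation $w\ne1$. Moving the
coefficients and the $t_Y^{\pm1}$ to the right, we write $w$ as a product of
terms $(Y_j^{\pm1})^a$ with $a\in G$, followed by a constant $c\in G$. The term
$(Y_j^{\pm1})^a$ takes its values in $K_{\jb\cdot a}$. If $c\notin K$, then $w$
never takes the value $1$; for an equation we discard the case, and an
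inequation we simply delete. Otherwise $c=c_0\cdots c_n$ with $c_i\in K_i$.
Since distinct factors of $K$ commute,
\[
w=w_0w_1\cdots w_n ,
\]
where $w_i$ is the product, in their original order, of the terms with
$\jb\cdot a=i$, followed by $c_i$. As $w_i$ takes values in $K_i$, we may
replace $w=1$ by the $n+1$ equations $w_i=1$. We replace $w\neq1$ by one of the
inequations $w_i\neq1$, splitting into further cases according to the choice
of $i$.

Now replace each $w_i$ by its conjugate under $u_i^{-1}$. With $r=\ib$, this
conjugate is a product of terms $(Y_j^{\pm1})^b$ and a constant in $K_r$, where
$\jb=r$ and $b=au_i^{-1}$ lies in the stabiliser $G_r$ of $r$. So each case
falls apart into systems $\Sigma_r$, one for each orbit representative $r$, no
two of which share a variable. In $\Sigma_r$ the coefficients lie in $G_r$,
each variable is confined to a coset of $K_r\cap\ker\rho$ in $K_r$, and every
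left-hand side takes values in $K_r$. The original system has a solution if and
only if, in at least one case, every $\Sigma_r$ has a solution.

On $K_0\cong\Z^d$, conjugation by a coefficient is given by an integer matrix,
and the cosets of $K_0\cap\ker\rho$ are unions of congruence classes modulo
$|Q|$. So Proposition~\ref{prop:known}(ii) decides $\Sigma_0$. For $r\ge1$, the
quotient map
\[
G_r\longrightarrow J_r:=G_r\Big/\prod_{j\ne r}K_j
\]
embeds $K_r$ as a subgroup of finite index. Since the variables and the
left-hand sides of $\Sigma_r$ take values in $K_r$, reading $\Sigma_r$ in $J_r$
does not change its solutions. Its constraints are then cosets of the image of
$K_r\cap\ker\rho$, which has finite index in $J_r$. We can test membership in
this image, by checking that a lift to $G_r$ lies in $K$ and has its
$K_r$-component in $\ker\rho$. So we can construct automata for the
constraints, and the hypothesis, applied to $J_r$, decides $\Sigma_r$.
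\end{proof}

\section{Invariant direct products of finite index}\label{sec:products}

We need two standard facts about a hyperbolic group: each of its infinite
subgroups contains an element of infinite order
\cite[Chapitre 8, Corollaire 36]{GH}, and the centraliser of an element of
infinite order is virtually cyclic \cite[Corollary III.$\Gamma$.3.10]{BH}. In
particular, a non-elementary hyperbolic group is not virtually abelian. The
next lemma is another well-known consequence.

\begin{lemma}\label{lem:cent}
Let $\Gamma$ be a non-elementary hyperbolic group, and $X$ a subgroup whose
normaliser has finite index in $\Gamma$. If $X$ is finite then $C_\Gamma(X)$
has finite index in $\Gamma$, and if $X$ is infinite then $C_\Gamma(X)$ is
finite.
\end{lemma}

\begin{proof}
The first claim holds because $N_\Gamma(X)/C_\Gamma(X)$ embeds in
$\operatorname{Aut}(X)$. Suppose that $X$ and $C_\Gamma(X)$ are both infinite,
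and take $x\in X$ and $y\in C_\Gamma(X)$ of infinite order. Then
$X\le C_\Gamma(y)$ is virtually cyclic, so $\langle x\rangle$ has finite index
in $X$. As $X$ has only finitely many subgroups of that index, $x$ has only
finitely many conjugates under $N_\Gamma(X)$. So the virtually cyclic group
$C_\Gamma(x)$ has finite index in $\Gamma$, a contradiction.
\end{proof}

From now on, let $G$ and $H=A\times H_1\times\cdots\times H_n$ be as in
Theorem~\ref{thm:main}. Since $A$ is finitely generated, we may replace it by a
subgroup of finite index and assume that it is free abelian of finite rank. Let
$N$ be the core of $H$ in $G$, which is normal and of finite index. For
$I\subseteq\{1,\ldots,n\}$, put
\[
P_I=A\times\prod_{i\in I}H_i .
\]
Then $P_I\cap P_{I'}=P_{I\cap I'}$, and $P_I$ is virtually abelian if and only
if $I=\emptyset$.

\begin{lemma}\label{lem:conj}
For all $I$ and all $g\in G$, there exists $I'$ with $P_I^g\sim P_{I'}$.
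\end{lemma}

\begin{proof}
Let $X$ be any normal subgroup of $N$, and let $X_i$ be its projection to
$H_i$. Then $X_i$ is normalised by $N\cap H_i$, which has finite index in
$H_i$. So Lemma~\ref{lem:cent} gives
\[
C_N(X)\;\sim\;C_H(X)\;=\;A\times\prod_{i=1}^n C_{H_i}(X_i)
\;\sim\;P_{\{i\,:\,X_i\text{ is finite}\}} .
\]
For $X=N\cap\prod_{i\notin I}H_i$ this reads $C_N(X)\sim P_I$. Hence
$P_I^g\sim C_N(X)^g=C_N(X^g)$, and the display applies also to the normal
subgroup $X^g$ of $N$.
\end{proof}

We can now obtain the subgroup of \cite[Proposition 4.4]{CHR}.

\begin{proposition}\label{prop:structure}
The group $G$ has a subgroup $K_0\times K_1\times\cdots\times K_n$ of finite
index such that $K_0$ is free abelian and normal in $G$, the subgroups
$K_1,\ldots,K_n$ are permuted by conjugation, and $K_i$ embeds in $H_i$ with
finite index for $1\le i\le n$.
\end{proposition}

\begin{proof}
Let $\cC$ be the smallest family of subgroups of $G$ that contains every $P_I$
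and is closed under conjugation and intersection. Each $P_I$ is normalised by
$H$ and so has finitely many conjugates; thus $\cC$ is finite. By
Lemma~\ref{lem:conj}, every member of $\cC$ is commensurable with some $P_I$.

Let $B$ be the intersection of all members of $\cC$. Then $B$ is normal in $G$
and lies in $P_\emptyset=A$, so it is a central subgroup of $N$. Being abelian,
$B$ can only be commensurable with $P_\emptyset$, so $s=|A:B|$ is finite.

Let $D_i\in\cC$ be the intersection of those members that are commensurable
with $P_{\{i\}}=A\times H_i$; it is a subgroup of finite index in
$A\times H_i$. If $C\in\cC$ and $C\sim P_I$ with $i\in I$, then
$C\cap D_i\sim P_{\{i\}}$, and so $D_i\le C$. Also, no $D_i$ contains another,
because $D_i\cap D_j\le A$ for $i\ne j$. Hence $D_1,\ldots,D_n$ are precisely
the minimal elements among the members of $\cC$ that are not virtually abelian.
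It follows that $G$ permutes them.

It remains to remove the abelian part from the $D_i$. Let
$\alpha\colon N\to B$ be the homomorphism that sends an element to the $s$-th
power of its $A$-component, and define
\[
\tau\colon N\to B,\qquad
\tau(x)=\prod_{Nt\in G/N}\alpha(txt^{-1})^t .
\]
Because $B$ is central in $N$, each term depends only on the coset $Nt$, and
$\tau$ is a homomorphism. Replacing $t$ by $tg$ shows that
$\tau(x^g)=\tau(x)^g$ for all $g\in G$, so $L=\ker\tau$ is normal in $G$. For
$b\in B$ we have $\tau(b)=b^e$, where $e=s|G:N|$. Since $B^e$ has finite index
in $B$, the subgroup $BL=\tau^{-1}(B^e)$ has finite index in $N$. Moreover
$L\cap A=1$: if $a\in L\cap A$, then $1=\tau(a^s)=a^{se}$, and $A$ is
torsion-free. In particular $BL=B\times L$.

Put $K_0=B$ and $K_i=L\cap D_i$ for $1\le i\le n$, so that $G$ permutes
$K_1,\ldots,K_n$. The projection $p\colon H\to H_1\times\cdots\times H_n$ is
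injective on $L$, and $p(L)=p(BL)$ has finite index. Now $K_i$ has finite index
in $L\cap(A\times H_i)$, whose image under $p$ is $p(L)\cap H_i$. So $p$ maps
$K_i$ isomorphically onto a subgroup of finite index in $H_i$. As $p$ is
injective on $L$, it follows that $K_1,\ldots,K_n$ generate their direct
product, and that this has finite index in $L$. Thus
$K_0\times\cdots\times K_n$ has finite index in $B\times L$, and hence in $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $K_0,\ldots,K_n$ from Proposition~\ref{prop:structure}. For $i\ge1$, a
group that contains $K_i$ with finite index is quasi-isometric to $H_i$, and is
therefore hyperbolic \cite[Theorem III.H.1.9]{BH}. By
Proposition~\ref{prop:known}(i), systems with recognisable constraints are
decidable in every such group. So, by Theorem~\ref{thm:reduction}, they are
decidable in $G$.
\end{proof}

\end{document}
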